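\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ct}{ct}
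\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Ramified lifts of supersingular abelian varieties]{Ramified lifts of supersingular abelian varieties and products of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, the supersingular abelian varieties over $\overline{\F}_p$ having a lift isogenous to a product of elliptic curves are Zariski dense in their moduli, even if one of the curves is required to have complex multiplication. In the opposite direction, a general supersingular abelian threefold has no lift isogenous to the cube of an elliptic curve, however ramified the base. This extends work of Lam and Oswal on lifts to the Witt vectors in dimensions two and three.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime, $k=\overline{\F}_p$ and $W=W(k)$. By a \emph{lift} of an abelian variety $A_0$ over $k$ we mean an abelian scheme with special fibre $A_0$ over the ring of integers of a finite extension of $W[1/p]$. Honda--Tate theory provides a lift with complex multiplication (CM) of some member of the isogeny class of $A_0$, but Oort \cite{Oort} showed that $A_0$ itself may have none. Kisin, Lam, Shankar and Srinivasan \cite{KLSS} proved that in the supersingular case this is the rule, with finitely many exceptions in each dimension. This led Lam and Oswal \cite{LO} to the following problem.

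\begin{question}\label{q:intro}
How small can the Mumford--Tate group of a lift of a supersingular abelian variety be?
\end{question}

Working over $W$, they showed that every supersingular surface has a lift isogenous to the square of an elliptic curve, that every supersingular threefold has a lift isogenous to a product of elliptic curves, and that for some threefolds this product cannot be a cube. They conjectured that in all dimensions products are always attained and powers usually are not. They also asked what changes over ramified bases. We treat products in all dimensions, and cubes over all bases.

To state the result we need parameters. Let $U_g$ be the affine space, of dimension $g(g-1)/2$, of strictly upper triangular $g\times g$ matrices. For $Y=(y_{ij})\in U_g(k)$, let $\D(Y)$ be the Dieudonn\'e module with generators $e_1,\dots,e_g$ and relations
\begin{equation}\label{eq:DY}
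(F-V)e_j=\sum_{i<j}[y_{ij}]e_i .
\end{equation}
We call $Y$ a \emph{parameter} of $A_0$ if the covariant Dieudonn\'e module of $A_0$ is isomorphic to $\D(Y)$. Every supersingular abelian variety has a parameter, and every $Y$ occurs (Proposition~\ref{prop:param}). For $g\le3$ these are essentially the coordinates of \cite{LO}.

\begin{thm}\label{thm:main}\hfill
\begin{enumerate}
\item For every $g\geq2$ there is a Zariski dense subset $\Sigma_g\subset U_g(k)$ with the following property. Any supersingular abelian variety with a parameter in $\Sigma_g$ has a lift isogenous to a product $\cE_1\times\dots\times\cE_g$ of elliptic curves, where $\cE_1$ has CM. One can take for $\Sigma_g$ the set of $Y$ such that, for some $n\ge1$,
\[
y_{ij}=y_{i+1,j+1}^{\,p^n}\qquad(1\le i<j\le g-1).
\]
\item There is a nonzero polynomial $Q$ in two variables over $k$ such that a supersingular abelian threefold with a parameter satisfying $Q(y_{12},y_{23})\neq0$ has no lift, of any ramification, isogenous to the cube of an elliptic curve.
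\end{enumerate}
\end{thm}

In terms of Question~\ref{q:intro}, the lifts in (1) have Mumford--Tate group inside $T\times\GL_2^{g-1}$, with $T$ a two-dimensional torus. They therefore lie on Shimura varieties of dimension $g-1$, while their reductions are dense in a space of dimension $g(g-1)/2$. The density also holds in the Rapoport--Zink space, so it does not depend on our coordinates (Remark~\ref{rmk:RZ}). Part (2) answers the question of \cite{LO} about ramified bases in the case of cubes. In view of (1), it cannot be obtained merely by comparing dimensions.

\begin{rmk}
We do not decide whether \emph{every} supersingular abelian variety of dimension $g\geq4$ has a lift isogenous to a product of elliptic curves, nor whether (2) holds for $g$-th powers with $g\ge4$. The lifts in (1) are ramified, and we make no claim that they can be found over $W$. As in \cite{LO}, no polarization is fixed.
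\end{rmk}

Here is an outline of the proofs. If $Y\in\Sigma_g$, a power of Frobenius gives an isogeny from a quotient of $A_0[p^\infty]$ to a subgroup, and hence a regular nilpotent endomorphism. Because it comes from Frobenius, this endomorphism persists on an ordinary deformation in characteristic $p$. A count of equations then lifts it to characteristic zero, where we perturb it to an endomorphism with distinct eigenvalues in $\Q_p$. Lifting by way of the ordinary locus goes back to Mumford and Norman--Oort \cite{NO}, and the count of equations is of the kind used by Deligne \cite{Deligne}.

For (2) we study $p$-adic periods. The periods of a lift of a general threefold solve a Frobenius difference equation of order six. We follow its largest solutions digit by digit, and find that their leading terms satisfy a linear relation whose coefficients are moduli of the special fibre. The periods of a cube span a very small space, and the relation then confines those moduli to a curve.

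\subsection*{Notations}
We put $q=p^2$ and $\Q_q=W(\F_q)[1/p]$. Square brackets denote Teichm\"uller lifts. The letter $\cO$ stands for the ring of integers of a finite extension $L$ of $W[1/p]$, which we enlarge when convenient. The completion of any discrete valuation ring of characteristic zero with residue field $k$ is of this form. We fix a supersingular elliptic curve $E_0$ over $k$. If $c$ is a vector or a matrix over $k$, then $c^{(p^n)}$ is obtained by raising its entries to the power $p^n$. On $k^3$ we use the usual products $\cdot$ and $\times$.

\section{Reduction to a lifting problem for $p$-divisible groups}

The first statement is a variant of the reduction in \cite[\S2]{LO}.

\begin{prop}\label{prop:global}
Let $A_0$ be a supersingular abelian variety and let $\cE_1,\dots,\cE_g$ be elliptic curves over $\cO$. If $A_0[p^\infty]$ has a lift $\cX$ over $\cO$ isogenous to $\prod\cE_i[p^\infty]$, then $A_0$ has a lift isogenous to $\prod\cE_i$.
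\end{prop}

\begin{proof}
Some quotient $\mathcal A'$ of $\prod\cE_i$ by a finite flat subgroup has $p$-divisible group $\cX$. Its special fibre $A_0'$ is supersingular, so Tate's theorem gives
\[
\Hom(A_0',A_0)\otimes\Z_p=\Hom(A_0'[p^\infty],A_0[p^\infty]).
\]
Approximating an isomorphism modulo $p$, we get an isogeny $A_0'\to A_0$ of degree prime to $p$. Its kernel lifts to a finite \'etale subgroup of $\mathcal A'$, and the quotient by this subgroup is the desired lift.
\end{proof}

A \emph{flagged group} of length $g$ is a $p$-divisible group $\cX$ with a chain of $p$-divisible subgroups $0=\cX_0\subset\cX_1\subset\dots\subset\cX_g=\cX$ whose successive quotients have special fibre isomorphic to $E_0[p^\infty]$. Both $\cX/\cX_1$ and $\cX_{g-1}$ are then flagged groups of length $g-1$.

\begin{prop}\label{prop:perturb}
Let $\cX$ be a flagged group of length $g$ over $\cO$, with special fibre $X$. Suppose that there is an isogeny $\psi:\cX/\cX_1\to\cX_{g-1}$ respecting the flags. Then $X$ has a lift isogenous to $\prod_{i=1}^g\cE_i[p^\infty]$, for elliptic curves $\cE_i$ over $\cO$ with $\cE_1[p^\infty]\cong\cX/\cX_{g-1}$.
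\end{prop}

\begin{proof}
Let $N_1\subset\dots\subset N_g=N$ be the covariant isocrystals of the special fibres of the $\cX_j$. The value on $\cO$ of the crystal of $\cX\bmod p$ is canonically a lattice in $N_L=N\otimes L$, so the Hodge filtration gives a $g$-dimensional subspace $\Fil\subset N_L$. We use two consequences of Grothendieck--Messing theory (see \cite{Messing} and \cite[Ch.~5]{RZ}). First, $\cX\mapsto(N,\Fil)$ is fully faithful up to isogeny. Second, every $g$-dimensional subspace of $N_L$ sufficiently close to $\Fil$ comes from a lift of $\cX\bmod p$ to $\cO$.

Let $\nu$ be the endomorphism of $N$ induced by
\[
\cX\to\cX/\cX_1\xrightarrow{\psi}\cX_{g-1}\subset\cX .
\]
It preserves $\Fil$, kills $N_1$, and induces isomorphisms $N_{j+1}/N_j\to N_j/N_{j-1}$. Choose a sub-isocrystal $N'$ complementary to $N_{g-1}$. Then
\[
N=\bigoplus_{i=0}^{g-1}\nu^iN'=N'\otimes\Q_p[x]/(x^g),
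\]
with $\nu$ acting as $x$. Choose $w\in\Fil$ with nonzero image in $(N/N_{g-1})_L$. The vectors $w,\nu w,\dots,\nu^{g-1}w$ are independent, so they form a basis of $\Fil$.

For $\epsilon\in\Q_p$ put $\chi_\epsilon(x)=\prod_{i=0}^{g-1}(x-i\epsilon)$. Identify the vector spaces $\Q_p[x]/(\chi_\epsilon)$ and $\Q_p[x]/(x^g)$ through the basis $1,\dots,x^{g-1}$. Let $\nu_\epsilon$ be the endomorphism of the isocrystal $N$ given by multiplication by $x$ on the former, and let $\Fil_\epsilon$ be the span of $w,\nu_\epsilon w,\dots,\nu_\epsilon^{g-1}w$. This subspace is stable under $\nu_\epsilon$ because $\chi_\epsilon(\nu_\epsilon)=0$, and it tends to $\Fil$ as $\epsilon\to0$. For small $\epsilon\ne0$ it therefore comes from a lift $\cX'$ of $X$ on which $\nu_\epsilon$ acts up to isogeny.

Now $\Q_p[x]/(\chi_\epsilon)\cong\Q_p^g$. By \cite[Theorem~4 and Proposition~12]{Tate}, the idempotents decompose $\cX'$ up to isogeny into $g$ factors, each with isocrystal $N'$. Each factor lifts $E_0[p^\infty]$, and so comes from an elliptic curve by Serre--Tate theory. Finally, the image of $\nu_\epsilon$ is $N_{g-1}$. Hence the factor with eigenvalue $0$ corresponds to $N/N_{g-1}$ filtered by the image of $w$, and it is isogenous to $\cX/\cX_{g-1}$.
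\end{proof}

\section{Explicit Dieudonn\'e and Breuil--Kisin modules}

\subsection{Abelian varieties of any dimension}
The module $\D(Y)$ is free over $W$ on the $e_j$ and $Ve_j$. The submodules generated by $e_1,\dots,e_j$ make it the Dieudonn\'e module of a flagged group over $k$.

\begin{prop}\label{prop:param}
The Dieudonn\'e modules of supersingular abelian varieties of dimension $g$ over $k$ are exactly the $\D(Y)$ with $Y\in U_g(k)$.
\end{prop}

\begin{proof}
Each $\D(Y)$ is isoclinic of slope $1/2$, so it belongs to a quotient of $E_0^g$. For the converse, we first claim that every element of $\D(Y)$ is congruent modulo $(F-V)\D(Y)$ to some $\sum[y_i]e_i$. When $g=1$, the operator $V^{-1}F-1$ maps $\D(Y)$ onto itself. Thus $(F-V)\D(Y)=V\D(Y)$, and the claim is clear. The general case follows by induction along the flag.

Let $\D$ be supersingular of rank $2g$, and choose a saturated Dieudonn\'e submodule $\D'$ of rank $2g-2$. By induction $\D'$ has generators $e_1,\dots,e_{g-1}$ as in \eqref{eq:DY}. The quotient $\D/\D'$ is the module of $E_0$, so it has a generator killed by $F-V$. By the claim, a lift $e_g$ of this generator can be corrected by an element of $\D'$ so as to satisfy \eqref{eq:DY}.
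\end{proof}

\begin{rmk}\label{rmk:RZ}
Let $\mathcal M$ be the reduced Rapoport--Zink space of $E_0^g[p^\infty]$. If $\Sigma\subset U_g(k)$ is Zariski dense, then so is the set of points of $\mathcal M(k)$ with a parameter in $\Sigma$. Indeed, let $R$ be the absolute integral closure of the coordinate ring of $U_g$. The universal matrix $Y$ defines a Dieudonn\'e module over $W(R)$, and hence a $p$-divisible group over the perfect ring $R$. Since $F-V$ is surjective on $\D(0)\otimes W(R)[1/p]$, the successive extensions \eqref{eq:DY} split up to isogeny. We obtain a morphism $\Spec R\to\mathcal M$. By Proposition~\ref{prop:param}, its translates under the self-quasi-isogenies of $E_0^g[p^\infty]$ cover $\mathcal M(k)$. The assertion follows because the preimage of $\Sigma$ is dense in $\Spec R$.
\end{rmk}

\subsection{Abelian threefolds}\label{ss:three}
We use the standard description of supersingular modules of $a$-number one; compare \cite{LiOort} and \cite[\S3]{Viehmann}. Let $\D$ be such a module of rank $6$, so that it is generated under $W$, $F$ and $V$ by one element $e_0$. Put $\tau=V^{-1}F=p^{-1}F^2$ and $\Lambda=\sum_{n\ge0}\tau^n\D$. The lattice $\Lambda$ has a basis $x_1,x_2,x_3,Fx_1,Fx_2,Fx_3$ with $\tau x_i=x_i$. Write
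\[
e_0\equiv[c_1]x_1+[c_2]x_2+[c_3]x_3\pmod{F\Lambda}.
\]
The point $c=(c_1:c_2:c_3)$ depends only on $\D$, up to the action of $\GL_3(\F_q)$. We call it the \emph{invariant} of $\D$. The vectors $c^{(q^n)}$ span $k^3$, so $c$ lies in the complement $\Omega\subset\mathbb P^2(k)$ of the $\F_q$-rational lines. By Moore's determinant, any three consecutive vectors $c^{(q^n)}$ form a basis of $k^3$.

\begin{lem}\label{lem:cyclic}\hfill
\begin{enumerate}
\item The elements $V^3e_0,V^2e_0,Ve_0,e_0,Fe_0,F^2e_0$ form a basis of $\D$. In the relation $\sum_{i=-3}^3\bar\alpha_iF^ie_0=0$ with $\bar\alpha_3=1$, we have $\ord_p\bar\alpha_i\ge(3-i)/2$. If $\gamma_b\in k$ is the reduction of $p^{-b}\bar\alpha_{3-2b}$, then $\gamma_3\ne0$ and
\[
c^{(p^3)}+\gamma_1c^{(p)}+\gamma_2c^{(1/p)}+\gamma_3c^{(1/p^3)}=0 .
\]
\item The dual $\D^t$ has $a$-number one. It is generated by any element whose pairing with $F^3e_0$ is a unit, and its invariant is $c^t=c^{(p)}\times c^{(1/p)}$. The map $c\mapsto c^t$ is a Zariski continuous involution of $\Omega$.
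\item If $y_{12}y_{23}\ne0$, then $\D(Y)$ has $a$-number one. Put $\partial z=z^p-z^{1/p}$. For a suitable choice of the $x_i$, the invariant of $\D(Y)$ is $(1:c_2:c_3)$, where
\[
y_{23}=\partial c_2,\qquad y_{12}=\partial(\partial c_3/\partial c_2).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the $W[\sqrt p]$-lattice with basis $x_i,\,p^{-1/2}Fx_i$. The vector $p^{-i/2}F^ie_0$ belongs to it. It reduces to $(c^{(p^i)},0)$ for even $i$, and to $(0,c^{(p^i)})$ for odd $i$. Thus any six consecutive such vectors form a basis, which proves the assertions about the $\bar\alpha_i$ and the $\gamma_b$. Written in terms of $V^3e_0,\dots,F^3e_0$, the relation has unit coefficients at both ends, and its other coefficients lie in $pW$. The span of the six listed elements is therefore stable under $F$ and $V$, and so equals $\D$.

(2) The space $\D^t/(F\D^t+V\D^t)$ is dual to $(F\D\cap V\D)/p\D$. The latter has dimension $3+3-5=1$, and by the proof of (1) it is spanned by $F^3e_0$. This gives the statements about the $a$-number and about generators.

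Identify $F^n\Lambda/F^{n+1}\Lambda$ with $k^3$ by means of the $F^nx_i$. For $a+b=n$ the class of $F^aV^be_0$ is $c^{(p^{a-b})}$. It follows that
\[
\D=We_0+WFe_0+WVe_0+p\Lambda.
\]
So $\D^t$ lies in the $\tau$-stable lattice $\Lambda'=(p\Lambda)^t$. The space $\Lambda'/F\Lambda'$ is dual to $F\Lambda/p\Lambda$, compatibly with $\tau$. The image of $\D^t$ in it is the annihilator of $c^{(p)}$ and $c^{(1/p)}$, which is the line $c^t$.

An $\F_q$-rational vector in the span of $c^{(p)}$ and $c^{(1/p)}$ is also in the span of $c^{(p^3)}$ and $c^{(p)}$. It is thus a multiple of $c^{(p)}$, and hence zero. So $c^t\in\Omega$, and the $\tau$-translates of $\D^t$ generate $\Lambda'$. This shows that $c^t$ is the invariant of $\D^t$. Lastly, both $(c^t)^{(p)}$ and $(c^t)^{(1/p)}$ are orthogonal to $c$, so $(c^t)^t=c$.

(3) The element $e_0=e_3$ generates $\D(Y)$. From \eqref{eq:DY} we get successively $e_1\in F\Lambda$, $e_2\in F\Lambda$ and $e_1\in F^2\Lambda$. The classes of $e_2$ and $e_1$ are $y_{23}^{-1}\partial c$ and $y_{12}^{-1}\partial(y_{23}^{-1}\partial c)$. As $(F-V)e_1=0$, the $c_i$ lie in the kernel of $\partial\circ y_{12}^{-1}\partial\circ y_{23}^{-1}\partial$. The map $\partial:k\to k$ is surjective and $\F_q$-semilinear, with kernel $\F_q$. So the kernel of the composite is three-dimensional over $\F_q$, and has a basis $1,c_2,c_3$ of the stated form.
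\end{proof}

\subsection{Lifts of abelian threefolds}\label{ss:BK}
Let $K$ be the tilt of the completed algebraic closure of $L$. It is an algebraically closed field of characteristic $p$, with a valuation $v$ whose value group is $\Q$. Its valuation ring $\cO_K$ has maximal ideal $\fm_K$ and residue field $k$. Let $\bA=W(\cO_K)$, with Frobenius $\varphi$. Every $s\in\bA[1/p]$ has a unique expansion $\sum p^j[s_j]$, and we call the $s_j$ its \emph{digits}. Let $\fa$ be the union of the ideals $[t]\bA$ for $t\in\fm_K$.

Let $E(u)$ be the Eisenstein polynomial of a uniformizer $\pi$ of $\cO$, scaled so that $E(0)=p$. Kisin \cite[Theorem~1.4.2]{Kisin} attaches contravariantly to a $p$-divisible group over $\cO$ a free $W[[u]]$-module $\mathfrak M$, of rank equal to the height. It carries a semilinear Frobenius whose linearization has cokernel killed by $E(u)$. The Frobenius twist of $\D=\mathfrak M/u\mathfrak M$ is the contravariant Dieudonn\'e module of the special fibre.

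Put $M=\mathfrak M\otimes\bA$ and $\xi=E([\pi^\flat])$, where $u\mapsto[\pi^\flat]$. Then $\xi\equiv p\pmod\fa$ and $\xi_0\neq0$. The module $M$ has a $\varphi$-linear operator $F$ and a $\varphi^{-1}$-linear operator $V$ with $FV=\xi$, and functorially
\begin{equation}\label{eq:modA}
M/\fa M=\D\otimes_W\bA/\fa .
\end{equation}
We give $M^t=\Hom_\bA(M,\bA)$ the operators determined by
\[
\langle Fx,y\rangle=\varphi\langle x,Vy\rangle,\qquad\langle Vx,y\rangle=\varphi^{-1}\langle x,Fy\rangle .
\]
It satisfies \eqref{eq:modA} with $\D^t$ in place of $\D$. For an elliptic curve, $F$ acts on $\bigwedge^2\mathfrak M$ by $E(u)$ times a unit. A change of basis removes the unit, since $k$ is algebraically closed. In that case, therefore, $M\cong M^t$ compatibly with \eqref{eq:modA}.

Suppose now that $\D$ is as in \S\ref{ss:three}, and let $e\in M$ lift $e_0\otimes1$. Write $\Phi_i=F^i$ for $i\geq0$ and $\Phi_i=V^{-i}$ for $i\le0$. By Nakayama's lemma the $\Phi_ie$ with $-3\le i\le2$ form a basis of $M$. So $e$ is killed by a unique operator
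\begin{equation}\label{eq:f}
f=\sum_{i=-3}^3a_i\Phi_i=\sum_{i=-3}^3\alpha_iF^i,\qquad a_i\in\bA,\quad a_3=1 .
\end{equation}
Here $\alpha_i=a_i$ for $i\ge0$, and $\alpha_{-j}=a_{-j}\varphi^{-1}(\xi)\cdots\varphi^{-j}(\xi)$ for $j>0$. The image of $\alpha_i$ under $\bA\to W$ is $\bar\alpha_i$, and $a_{-3}$ is a unit. As in the classical theory of difference equations, the dual is governed by the adjoint operator.

\begin{lem}\label{lem:adjoint}
There is a lift $e^t\in M^t$ of a generator of $\D^t$ for which the coefficients in \eqref{eq:f} are $a_i^t=\varphi^i(a_{-i})/\varphi^3(a_{-3})$.
\end{lem}

\begin{proof}
Define $e^t$ by $\langle\Phi_ie,e^t\rangle=0$ for $|i|\le2$ and $\langle F^3e,e^t\rangle=1$. It lifts a generator by Lemma~\ref{lem:cyclic}(2). Let $f_+$ and $f_-$ be the inverses of $f$ in the skew Laurent series fields over $\Frac\bA$ in $F^{-1}$ and in $F$ respectively. Write $\ct$ for the constant term. For every skew Laurent polynomial $h$ in $F$,
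\[
\langle he,e^t\rangle=\ct(hf_+)-\ct(hf_-).
\]
Indeed, both sides are left linear in $h$, vanish on left multiples of $f$, and agree on $F^i$ for $-2\le i\le3$. Since $\varphi^{-i}(\ct(\alpha F^iz))=\ct(z\alpha F^i)$ for any scalar $\alpha$ and any series $z$, we find
\[
\Big\langle he,\sum_i\Phi_{-i}a_ie^t\Big\rangle=\sum_i\varphi^{-i}\langle\alpha_iF^ihe,e^t\rangle=\ct(hf_+f)-\ct(hf_-f)=0 .
\]
Thus $\sum_i\varphi^i(a_{-i})\Phi_ie^t=0$.
\end{proof}

A \emph{period} of $M$ is a solution $\beta\in\bA[1/p]$ of
\begin{equation}\label{eq:period}
\sum_{i=-3}^3\alpha_i\varphi^i(\beta)=0 .
\end{equation}
Letting $F$ and $V$ act on $\bA[1/p]$ by $\varphi$ and $\varphi^{-1}\circ\xi$, we see that each period is the value at $e$ of an $\bA$-linear, Frobenius equivariant map $M\to\bA[1/p]$. Periods of $M^t$ are defined in the same way, using $e^t$.

\section{Computations}

\subsection{Lifting abelian varieties of any dimension}

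\begin{prop}\label{prop:lift}
Let $X$ be a flagged group of length $g\geq2$ over $k$. Suppose given $n\geq1$ and an isomorphism of flagged groups $\iota:(X/X_1)^{(p^n)}\to X_{g-1}$. Then $X$ lifts to a flagged group $\cX$ over some $\cO$ in such a way that the isogeny $\psi_0=\iota\circ\Fr^n:X/X_1\to X_{g-1}$ also lifts. Moreover, we can arrange that $\cX/\cX_{g-1}$ is isogenous to the $p$-divisible group of a CM elliptic curve.
\end{prop}

Any lift of $\psi_0$ respects the flags, because a homomorphism that vanishes on the special fibre is zero.

\begin{proof}
\textbf{Step 1: deformations of the flag.} Let $(R,\fm)$ be the universal deformation ring over $W$ of the flagged group $X$. It exists because the lifting of a homomorphism is a closed condition \cite[Proposition~2.9]{RZ}.

By Grothendieck--Messing theory, to lift a flagged group $\cX$ along a square-zero extension of Artinian rings is to lift the nested Hodge filtrations of the $\cX_j$. Take a basis $w_1,\dots,w_g$ of the Hodge filtration adapted to the flag. Each $w_j$ can be lifted arbitrarily within the crystal of $\cX_j$. It follows that $R$ is a power series ring over $W$ in $g(g+1)/2$ variables, whose tangent space consists of the flag-preserving maps $\Fil(X)\to\Lie X$. It also follows that $\cX\mapsto\cX_{g-1}$ is formally smooth of relative dimension $g$. The kernel of its tangent map surjects onto the tangent space of the deformation ring $W[[u]]$ of $X/X_{g-1}$.

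\textbf{Step 2: counting equations.} Let $\Spec R/I$ be the locus where $\psi_0$ lifts to an isogeny $\psi$. For large $m$, the kernel of
\[
R/(\fm I+\fm^m)\to R/(I+\fm^m)
\]
is $I/\fm I$, and has square zero. The map of crystals induced by $\psi$ extends over this thickening and respects the flags. The obstruction to lifting $\psi$ is the induced map from the Hodge filtration of $\cX/\cX_1$ to $\Lie\cX_{g-1}$. It is therefore a triangular matrix of size $g-1$ with entries in $I/\fm I$. Since $\psi$ lifts modulo these entries, they generate $I/\fm I$. Hence $I$ has at most $g(g-1)/2$ generators, and every irreducible component of $\Spec R/I$ has dimension at least
\[
1+\frac{g(g+1)}2-\frac{g(g-1)}2=g+1 .
\]

\textbf{Step 3: an ordinary deformation.} Let $Z_0\subset\Spec R/p$ be the locus where $\iota$ lifts to an isomorphism $(\cX/\cX_1)^{(p^n)}\to\cX_{g-1}$. It is contained in $\Spec R/I$. It is the equalizer of the two maps
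\[
\cX\mapsto\cX_{g-1},\qquad\cX\mapsto(\cX/\cX_1)^{(p^n)}
\]
to the characteristic $p$ deformation space of the flagged group $X_{g-1}$. The first is formally smooth, and the second has zero tangent map. So $Z_0$ is regular of dimension $g$, and by Step 1 the function $u$ is nonzero on it. Thus $\cX/\cX_{g-1}$ is ordinary at the generic point $\eta$ of $Z_0$. The other graded pieces are its Frobenius twists, so $\cX_\eta$ is ordinary.

\textbf{Step 4: leaving characteristic $p$.} Let $Z$ be an irreducible component of $\Spec R/I$ containing $Z_0$, with its reduced structure. Suppose that $p=0$ on $Z$. The group scheme $\ker\psi$ is finite and flat over $Z$, and its geometric fibre at $\eta$ is $\mu_{p^n}^{g-1}$. Its Cartier dual is \'etale near $\eta$, so its geometric fibre at the generic point of $Z$ is again $\mu_{p^n}^{g-1}$. At that point it is contained in $\ker\Fr^n$, which has the same order. By flatness, $\ker\psi=\ker\Fr^n$ over all of $Z$. Then $\iota$ lifts over $Z$, so $Z\subset Z_0$. This contradicts $\dim Z\ge g+1$. Hence $p\ne0$ on $Z$.

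\textbf{Step 5: the CM factor.} Let $S$ be the normalization of the coordinate ring of $Z$, a complete Noetherian local domain. By \cite[Proposition~5.3]{Gross}, there are Eisenstein polynomials $h\in W[u]$ of arbitrarily large degree $d$ whose roots define quasi-canonical lifts of $X/X_{g-1}$ for the field $\Q_q$. These lifts are isogenous to the canonical lift, and hence to the $p$-divisible group of an elliptic curve with CM by a field in which $p$ is inert.

In $S$ we have $h=u^d+p\epsilon$ with $\epsilon$ a unit. Only finitely many primes of height one contain both $p$ and $u$. Take $d$ so large that $u^d$ vanishes to higher order than $p$ at each of them.

Suppose that every prime of height one containing $h$ also contains $p$. At such a prime $h$ and $p$ vanish to the same order, so $u^d/h$ and $p/h$ belong to $S$. The first is not a unit, since it vanishes at these primes, and there is at least one of them. The second is not a unit, since it vanishes at any prime over $\eta$. This contradicts $1=u^d/h+\epsilon p/h$, as $S$ is local. Therefore $(S/h)[1/p]\ne0$. A maximal ideal of this ring gives a local homomorphism $R/I\to\cO$ killing $h$, and so a lift as required.
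\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $X$ be the flagged group with module $\D(Y)$. The matrices belonging to $X_{g-1}$ and $X/X_1$ are $(y_{ij})$ and $(y_{i+1,j+1})$, with $i,j\le g-1$. So Proposition~\ref{prop:lift} applies when $Y\in\Sigma_g$, and Propositions~\ref{prop:perturb} and~\ref{prop:global} give the lift.

It remains to see that $\Sigma_g$ is dense. For any $n\geq1$ and any $t_1,\dots,t_{g-1}\in k$, it contains the matrix
\[
y_{ij}=t_{j-i}^{\,p^{n(g-j)}} .
\]
By the uniqueness of expansions in base $p^n$, this substitution takes distinct monomials of degree less than $p^n$ in the $y_{ij}$ to distinct monomials in the $t_i$. Hence no nonzero polynomial vanishes on $\Sigma_g$.
\end{proof}

\subsection{Periods of a cube}
From now on we are in the setting of \S\ref{ss:BK}, with $\D$ of rank $6$ and $a$-number one. The following observation lets us ignore carries in Witt vectors.

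\begin{lem}\label{lem:carry}
Suppose that a $p$-adically convergent sum $\sum_lp^{n_l}[t_l]$ lies in $[t]\bA[1/p]$, where $v(t)>h$ and $t=0$ is allowed. If $v(t_l)>h$ whenever $n_l<n$, then $v\big(\sum_{n_l=n}t_l\big)>h$.
\end{lem}

\begin{proof}
The sum of the terms with $n_l\geq n$ lies in $[t']\bA[1/p]$ for some $t'$ with $v(t')>h$. All of its digits are thus divisible by $t'$, and its $n$-th digit is $\sum_{n_l=n}t_l$.
\end{proof}

Let $\bB=(\bA/\fa)[1/p]$; this is the ring $\overline B$ of Fargues and Fontaine \cite{FF}. Fix a homomorphism $r\mapsto\varpi^r$ from $\Q$ to $K^\times$ with $v(\varpi^r)=r$. For rational $\kappa>0$, let $\bB_\kappa\subset\bB$ be the image of the $\bA$-module of those $s\in\bA[1/p]$ for which
\[
\min_{j\le n}v(s_j)\ge\kappa q^{-n}\qquad\text{for all large }n .
\]
The \emph{$\kappa$-symbol} of such an $s$ is the sequence of residues in $k$ of $s_n/\varpi^{\kappa q^{-n}}$, considered for large $n$ only. By Lemma~\ref{lem:carry} it is additive in $s$. It vanishes on $\fa[1/p]$, so it is defined on $\bB_\kappa$, and it vanishes on $\bB_{\kappa'}$ for $\kappa'>\kappa$. In particular, an element has a nonzero $\kappa$-symbol for at most one $\kappa$. We have $\varphi\bB_\kappa=\bB_{p\kappa}$ and $p\bB_\kappa=\bB_{q\kappa}$, so the symbol is $W$-linear, with $W$ acting on sequences through $k$.

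\begin{lem}\label{lem:eigen}
Let $s\in\bB$ be nonzero with $\varphi^2s=ps$. There are $\kappa=\kappa(s)$ and $\theta\in k^\times$ such that $s$ lies in $\bB_\kappa$ and has $\kappa$-symbol $(\theta^{q^{-n}})_n$.
\end{lem}

\begin{proof}
Choose a representative, again denoted by $s$, so that $\varphi^2s-ps\in[t]\bA[1/p]$ for some nonzero $t\in\fm_K$. Its image in $W[1/p]$ satisfies $\varphi^2s=ps$, and is therefore zero. So all its digits have positive valuation. Since $s\notin\fa[1/p]$, there is a first $n$ with $v(s_n)<v(t)$.

Apply Lemma~\ref{lem:carry} to $\sum p^j[s_j^q]-\sum p^{j+1}[s_j]$. It gives $v(s_{n+1}^q-s_n)>v(s_n)$. In particular $s_{n+1}$ has smaller valuation than every earlier digit, and the argument can be repeated. The lemma follows, with $\kappa=q^nv(s_n)$.
\end{proof}

\begin{prop}\label{prop:cube}
Suppose that $M$ comes from a $p$-divisible group isogenous to $\cE[p^\infty]^3$, for an elliptic curve $\cE$ over $\cO$. Then there are $\F_q$-subspaces $\Theta_\kappa\subset k$ of dimension at most $2$ with the following property. If a period of $M$ lies in $\bB_\kappa$ and has nonzero $\kappa$-symbol, then that symbol is
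\[
\big(c\cdot\theta^{(q^{-n})}\big)_n
\]
for a unique $\theta\in\Theta_\kappa^3$. The same holds for $M^t$, with $c^t$ in place of $c$ and with the same spaces $\Theta_\kappa$.
\end{prop}

\begin{proof}
By \eqref{eq:modA}, a Frobenius equivariant $\bA$-linear map $\varepsilon:M\to\bA[1/p]$ induces a map $\bar\varepsilon:\D[1/p]\to\bB$. Let $P(M)$ be the $\Q_q$-span of the elements $\bar\varepsilon(x)$, for all such $\varepsilon$ and all $\tau$-invariant $x$. It is stable under $\varphi$, and $\varphi^2=p$ on it.

Let $M_\cE$ be the module of $\cE$. Both $M[1/p]$ and $M^t[1/p]$ are isomorphic to $M_\cE[1/p]^3$, compatibly with \eqref{eq:modA}. So $P(M)=P(M^t)=P(M_\cE)$, and we call this space $P$. For $M_\cE$, the vectors $x$ form a space of dimension $2$ over $\Q_q$. The maps $\varepsilon$ form a space of dimension at most $2$ over $\Q_p$, because $\Q_p$ is the field of $\varphi$-invariants of $W(K)[1/p]$. Hence $\dim_{\Q_q}P\le4$.

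Let $\Theta_\kappa$ be the set of $\theta\in k$ such that $(\theta^{q^{-n}})_n$ is the $\kappa$-symbol of an element of $P\cap\bB_\kappa$. For each $\kappa\in[1,q)$, choose elements of $P\cap\bB_\kappa$ giving an $\F_q$-basis of $\Theta_\kappa$. Taken together they are independent over $\Q_q$. Indeed, given a relation with coprime coefficients in $W(\F_q)$, we get a contradiction by taking the symbol at the least $\kappa$ for which a unit coefficient occurs. Thus
\[
\sum_{\kappa\in[1,q)}\dim\Theta_\kappa\le4 .
\]
Applying $\varphi$ shows that $\dim\Theta_{p\kappa}=\dim\Theta_\kappa$. Each dimension therefore occurs twice in this sum, and so $\dim\Theta_\kappa\le2$.

Now let $\beta=\varepsilon(e)$ be a period as in the statement, and put $s^{i}=\bar\varepsilon(x_i)\in P$ for $i=1,2,3$. In $\bB$ we have
\[
\beta=\sum_i\big(w_is^{i}+w_i'\varphi(s^{i})\big),\qquad w_i,w'_i\in W,\quad w_i\equiv[c_i]\pmod p .
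\]
Let $\kappa'$ be the least $\kappa(s^{i})$ among the nonzero $s^i$. Then $\beta\in\bB_{\kappa'}$, and its $\kappa'$-symbol is $(c\cdot\theta^{(q^{-n})})_n$ for some nonzero $\theta\in\Theta_{\kappa'}^3$. Any three consecutive terms of such a sequence determine $\theta$, since three consecutive vectors $c^{(q^n)}$ form a basis. So this symbol is nonzero, $\kappa'=\kappa$, and $\theta$ is unique.
\end{proof}

\subsection{The largest periods of a lift}
In this subsection we make no assumption on the isogeny class of the lift. We write $\alpha_{i,b}$ and $a_{i,b}$ for the digits of $\alpha_i$ and $a_i$. Modulo $p$, equation \eqref{eq:period} becomes $\bar f(\beta_0)=0$, where
\[
\bar f(Z)=\sum_{i=-3}^3\alpha_{i,0}Z^{p^i}.
\]
This is a monic, separable, additive polynomial of degree $p^6$ in $Z^{1/p^3}$, congruent to $Z^{p^3}$ modulo $\fm_K$. It is surjective on $\cO_K$, so by successive approximation each of its roots is the zeroth digit of a period in $\bA$.

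Define $0<\lambda_1\le\dots\le\lambda_6$ by requiring that, for every $r$, the roots of valuation greater than $r$ form an $\F_p$-space of dimension $\#\{j:\lambda_j>r\}$. The Newton polygon of $\bar f$ gives
\begin{equation}\label{eq:NP}
v(\alpha_{i,0})\ge\sum_{j=1}^{3-i}(p^{4-j}-p^{3-j})\lambda_j .
\end{equation}
Let $\lambda^t_j$ be the corresponding numbers for $M^t$, and put
\begin{align*}
\omega&=\min\{v(a_{0,0}),\,v(a_{0,1})\},\\
\rho&=\min\{\lambda_1,\ \lambda_1^t,\ \omega/(p-1)\},\\
\mu&=\min\{\lambda_2,\ \lambda_2^t,\ \max(\lambda_1,\lambda_1^t)\}.
\end{align*}
We have $\omega>0$ by Lemma~\ref{lem:cyclic}(1), so $0<\rho\le\mu$. Multiplying $a_0$ by a unit does not change $\omega$. Hence, by Lemma~\ref{lem:adjoint}, the three numbers are symmetric in $M$ and $M^t$, and everything in this subsection applies to both modules.

\begin{lem}\label{lem:bounds}
We have $v(\alpha_{0,0})>(p-1)\rho$, and
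\begin{align*}
v(\alpha_{i,b})&\ge(p-1)(\rho+\mu)&&(i<0,\ b\le1),\\
v(\alpha_{-2,b})&\ge(p-1)\rho,\qquad v(\alpha_{-3,b})\ge(p-1)\mu&&(b\le2).
\end{align*}
In particular, if $\omega=(p-1)\rho$ then $\omega=v(\alpha_{0,1})$.
\end{lem}

\begin{proof}
The first inequality follows from \eqref{eq:NP} with $i=0$. The case $i=-3$ gives $v(\xi_0)\ge(p^3+1)(p-1)\lambda_1$, and likewise with $\lambda_1^t$. So for $1\le j\le3$, the zeroth digit of $\varphi^{-j}(\xi)$ has valuation at least $p^{3-j}(p-1)\mu$. From \eqref{eq:NP} for $M^t$ and Lemma~\ref{lem:adjoint} we get
\begin{align*}
v(a_{-2,0})&\ge(p-1)\lambda_1^t\ge(p-1)\rho,\\
v(a_{-1,0})&\ge(p^2-p)\lambda_1^t+(p-1)\lambda_2^t\ge(p-1)(\rho+\mu).
\end{align*}
Consider a product of $l$ elements of $\bA$ whose zeroth digits have valuations $d_1\le\dots\le d_l$. Expanding it modulo $p^{b+1}$, we see that its digits of index at most $b$ have valuation at least $d_1+\dots+d_{l-b}$. Apply this to $\alpha_{-j}=a_{-j}\varphi^{-1}(\xi)\cdots\varphi^{-j}(\xi)$, absorbing the unit $a_{-3}$ into another factor when $j=3$.
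\end{proof}

The next lemma isolates the terms that determine each new digit. Digits of negative index of an element of $\bA$ are zero.

\begin{lem}\label{lem:step}
Let $\beta\in\bA$ be a period with $v(\beta_0)\le\mu$. Let $n\geq0$ and $m>0$ be such that $v(\beta_j)\ge q^{n-j}m$ for $0\le j\le n$. Assume that $m<\rho$, or that these inequalities are strict for $j<n$. Then
\[
\bar f(\beta_{n+1})+\alpha_{1,1}\beta_n^p+\alpha_{-1,2}\beta_{n-1}^{1/p}+\alpha_{-3,3}\beta_{n-2}^{1/p^3}+\alpha_{0,1}\beta_n
\]
has valuation greater than $h=m+(p-1)\min(m,\rho)$.
\end{lem}

\begin{proof}
Equation \eqref{eq:period} reads $\sum_{i,b,j}p^{b+j}[\alpha_{i,b}\beta_j^{p^i}]=0$. The displayed terms all have $b+j=n+1$, and those with $j=n+1$ add up to $\bar f(\beta_{n+1})$. By Lemma~\ref{lem:carry}, it suffices to show that every other monomial $\alpha_{i,b}\beta_j^{p^i}$ with $j\le n$ and $b+j\le n+1$ has valuation greater than $h$.

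Put $d=i+2(n-j)$, so that $v(\beta_j^{p^i})\ge p^dm$. Note that
\[
h\le pm,\qquad h\le m+(p-1)\rho,\qquad q^nm\le\mu .
\]
If $d\ge2$ there is nothing to prove. If $d=1$, then $b\le n+1-j=(3-i)/2$. Equality gives a displayed term, and otherwise $v(\alpha_{i,b})>0$ by Lemma~\ref{lem:cyclic}(1). If $d\le0$, we use Lemma~\ref{lem:bounds} in the following four cases.
\begin{itemize}
\item $j=n$ and $i=0$. The term with $b=1$ is displayed. The term with $b=0$ has valuation greater than $(p-1)\rho+m$.
\item $j=n$ and $i<0$. Here $b\le1$, and the valuation is at least $(p-1)(\rho+\mu)>h$.
\item $j=n-1$ and $i=-2$. Here $b\le2$, and the valuation is at least
\[
(p-1)\rho+v(\beta_{n-1})/q\ge(p-1)\rho+m\ge h .
\]
By assumption, one of these two inequalities is strict.
\item $j=n-1$ and $i=-3$. Here $b\le2$ and $n\geq1$, and the valuation is at least $(p-1)\mu\ge(p-1)qm>h$.\qedhere
\end{itemize}
\end{proof}

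\begin{prop}\label{prop:digits}
Let $\beta\in\bA$ be a period with $v(\beta_0)\le\mu$. Assume that $v(\beta_0)=\rho$ or that $\omega=(p-1)\rho$. Then there are $r\geq0$ and $\kappa\in(0,\rho]$ such that $v(\beta_{r+n})\ge\kappa q^{-n}$ for all $n\in\Z$. The residues $z_n$ of $\beta_{r+n}/\varpi^{\kappa q^{-n}}$ satisfy $z_n=0$ for $n<0$, $z_0\ne0$, and
\begin{equation}\label{eq:rec}
z_{n+1}^{p^3}+\gamma_1z_n^p+\gamma_2z_{n-1}^{1/p}+\gamma_3z_{n-2}^{1/p^3}=
\begin{cases}\delta z_0&(n=0),\\0&(n\geq1).\end{cases}
\end{equation}
Here $\delta$ is the residue of $-\alpha_{0,1}/\varpi^{(p-1)\kappa}$. It is zero unless $\kappa=\rho$ and $\omega=(p-1)\rho$.
\end{prop}

\begin{proof}
We first show that the valuations of the digits fall quickly until they reach $\rho$. Suppose that $v(\beta_j)>qv(\beta_{j+1})$ for $0\le j<n$, and that $m=v(\beta_n)>\rho$. Then $v(\beta_0)>\rho$, so $\omega=(p-1)\rho=v(\alpha_{0,1})$. In Lemma~\ref{lem:step} we have $h=m+(p-1)\rho<pm$. The last displayed term has valuation $h$, and the three before it have valuation at least $pm$. Hence $v(\bar f(\beta_{n+1}))=h$.

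Suppose that $v(\beta_{n+1})\ge m/q$. By \eqref{eq:NP}, the terms of $\bar f(\beta_{n+1})$ with $i=3$, $i=2$ and $i\le1$ would have valuations at least
\[
pm,\qquad(p^3-p^2)\rho+m,\qquad(p^3-p^2)\rho+(p^2-p)\mu
\]
respectively. All three exceed $h$, which is impossible. So $0<v(\beta_{n+1})<m/q$. It follows by induction that there is a first $r$ with $\kappa:=v(\beta_r)\le\rho$, that $\kappa>0$, and that $v(\beta_j)>q^{r-j}\kappa$ for $j<r$.

Next let $n\ge0$, and assume the asserted bounds for the digits up to $\beta_{r+n}$. Apply Lemma~\ref{lem:step} at the index $r+n$, with $m=\kappa q^{-n}$, so that $h=pm$. We have $v(\alpha_{0,1})\geq\omega\ge(p-1)\rho$. Thus the four terms following $\bar f(\beta_{r+n+1})$ have valuation at least $pm$, and for the last of them the inequality is strict when $n\geq1$. Therefore $v(\bar f(\beta_{r+n+1}))\ge pm$.

By \eqref{eq:NP}, the term $Z^{p^3}$ dominates $\bar f(Z)$ whenever $v(Z)<\lambda_1$. Since $m/q<\lambda_1$, we conclude that $v(\beta_{r+n+1})\ge m/q$, and then that the other terms of $\bar f(\beta_{r+n+1})$ have valuation greater than $pm$. Dividing by $\varpi^{pm}$ and reducing gives \eqref{eq:rec}, because $\alpha_{3-2b,b}$ has residue $\gamma_b$. The assertion about $\delta$ follows from $v(\alpha_{0,1})\ge\omega\ge(p-1)\rho\ge(p-1)\kappa$.
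\end{proof}

\subsection{Impossibility of ramified lifts isogenous to cubes}
For independent pairs $\ell_1,\ell_2$ and $\ell_1',\ell_2'$ in $\F_q^3$, consider the following equations in $c\in\Omega$:
\begin{equation}\label{eq:curves}
\frac{c\cdot\ell_1}{c\cdot\ell_2}=\frac{c^t\cdot\ell'_1}{c^t\cdot\ell'_2},
\qquad\qquad
\frac{c\cdot\ell_1}{c\cdot\ell_2}=\frac{c\cdot\ell'_1}{c\cdot\ell'_2}.
\end{equation}
In the second equation we require that $(\ell_1',\ell_2')$ is not a multiple of $(\ell_1,\ell_2)$. Let $\Gamma$ be the set of $c\in\Omega$ such that $c$ or $c^t$ satisfies one of these finitely many equations. It is stable under $\GL_3(\F_q)$ and under $c\mapsto c^t$.

\begin{lem}\label{lem:Gamma}
The set $\Gamma$ is a proper closed subset of $\Omega$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cyclic}(2), it is enough to see that no equation in \eqref{eq:curves} holds identically. For the second this follows from unique factorization. For the first, note that
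\[
(c^t\cdot\ell)^p=\det\big(c^{(q)},c,\ell^{(p)}\big).
\]
Up to a scalar, this is the product of the $q+1$ rational linear forms defining the lines through $\ell^{(p)}$. So the $p$-th power of the right side is a rational function vanishing along $q$ distinct lines, whereas the $p$-th power of the left side vanishes along only one.
\end{proof}

\begin{thm}\label{thm:cube}
Let $M$ and $\D$ be attached to a $p$-divisible group over $\cO$ that is isogenous to $\cE[p^\infty]^3$, where $\cE$ is an elliptic curve with supersingular reduction. If $\D$ has $a$-number one, then its invariant lies in $\Gamma$.
\end{thm}

\begin{proof}
Let $\beta$ be a period as in Proposition~\ref{prop:digits}. Since $\gamma_3\ne0$, the recurrence \eqref{eq:rec} can be run backwards, so the sequence $z_n$ is not eventually zero. Thus $p^{-r}\beta$ lies in $\bB_\kappa$ and has nonzero symbol. By Proposition~\ref{prop:cube}, there is a vector $\theta\in\Theta_\kappa^3$ with $z_n=c\cdot\theta^{(q^{-n})}$ for large $n$.

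By Lemma~\ref{lem:cyclic}(1), the sequence $c\cdot\theta^{(q^{-n})}$ satisfies the homogeneous form of \eqref{eq:rec} for every $n$. So the two sequences agree for $n\ge-1$, and also for $n=-2$ if $\delta=0$. In particular,
\begin{equation}\label{eq:rel}
c\cdot\theta\ne0,\qquad c\cdot\theta^{(q)}=0,
\end{equation}
and $c\cdot\theta^{(q^2)}=0$ if $\delta=0$. Since $\dim\Theta_\kappa\le2$, the entries of $\theta$ are roots of a polynomial $Z^{q^2}+aZ^q+bZ$ with $b\ne0$. So $\theta$ is a linear combination of $\theta^{(q)}$ and $\theta^{(q^2)}$. It follows that $\delta\ne0$, and hence that $\kappa=\rho$ and $\omega=(p-1)\rho$. The same reasoning applies to $M^t$.

Either $M$ or $M^t$ has a period in $\bA$ with $v(\beta_0)=\min(\lambda_1,\lambda_1^t)$. By the definition of $\rho$, this period satisfies the hypotheses of Proposition~\ref{prop:digits}. Therefore $\omega=(p-1)\rho$. Consequently the preceding discussion applies, with $\kappa=\rho$, to every period $\beta\in\bA$ of $M$ or $M^t$ with $v(\beta_0)\le\mu$.

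By \eqref{eq:rel} and since $c\in\Omega$, the vector $\theta$ is not proportional to an $\F_q$-rational vector. So $\Theta_\rho$ has dimension $2$, and we fix a basis $t_1,t_2$. We can write $\theta=t_1\ell_1+t_2\ell_2$ with independent $\ell_1,\ell_2\in\F_q^3$. Then \eqref{eq:rel} gives
\begin{equation}\label{eq:ratio}
\frac{c\cdot\ell_1}{c\cdot\ell_2}=-\Big(\frac{t_2}{t_1}\Big)^{q}.
\end{equation}
For a period of $M^t$ we get the same equation with $c^t$ in place of $c$. The right side does not depend on the period. By the definition of $\mu$, one of the following cases occurs.

\textbf{Case 1:} $\lambda_1\le\mu$ and $\lambda_1^t\le\mu$. Both $M$ and $M^t$ have a period with $v(\beta_0)\le\mu$. Comparing the two instances of \eqref{eq:ratio}, we obtain the first equation in \eqref{eq:curves}.

\textbf{Case 2:} $\lambda_2=\mu$ or $\lambda_2^t=\mu$. By symmetry we may assume the former. There is then a two-dimensional $\F_p$-space of roots of $\bar f$ whose nonzero elements have valuation at most $\mu$. Lift a basis of it to periods in $\bA$, and let $H$ be their $\Q_p$-span.

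By the above, every nonzero element of $H$ is a power of $p$ times an element $p^{-r}\beta\in\bB_\rho$ with nonzero $\rho$-symbol. Hence the elements of $H$ whose image lies in $\bB_\rho$ form a $\Z_p$-lattice $H_0$ of rank two, and the symbol is injective on $H_0/pH_0$. A basis of $H_0$ thus gives two vectors $\theta,\theta'\in\Theta_\rho^3$ that are independent over $\F_p$ and satisfy \eqref{eq:rel}.

Suppose that $\theta'=\zeta\theta$ with $\zeta\in\F_q$. The corresponding sequences then satisfy $z'_n=\zeta z_n$. Comparing \eqref{eq:rec} at $n=0$ for the two sequences gives $\zeta^p\delta z_0=\zeta\delta z_0$. As $\delta z_0\ne0$, we get $\zeta\in\F_p$, a contradiction. So $\theta$ and $\theta'$ are independent over $\F_q$, and the two instances of \eqref{eq:ratio} give the second equation in \eqref{eq:curves}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $A_0$ have parameter $Y$ with $y_{12}y_{23}\neq0$, and suppose that it has a lift isogenous to a cube. For this lift, $\D^t\cong\D(Y^{(p^j)})$, where the integer $j$ depends only on the normalization of the Dieudonn\'e functors. By Lemma~\ref{lem:cyclic}, both $\D^t$ and $\D$ have $a$-number one. By Theorem~\ref{thm:cube}, their invariants lie in $\Gamma$. Lemma~\ref{lem:cyclic}(3) now shows that $(y_{12}^{p^j},y_{23}^{p^j})$ lies in the image of $\Gamma$ under
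\[
(1:c_2:c_3)\mapsto\big(\partial(\partial c_3/\partial c_2),\ \partial c_2\big).
\]
After composition with a power of Frobenius, this map is a morphism from $\Omega$ to the affine plane. By Lemma~\ref{lem:Gamma} we have $\dim\Gamma\le1$. So $(y_{12},y_{23})$ lies on a plane curve that depends only on $p$. We take $Q$ to be $y_{12}y_{23}$ times an equation of this curve.
\end{proof}

\begin{thebibliography}{KLSS21}

\bibitem[Del81]{Deligne}
P.~Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, in: Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 58--79.

\bibitem[FF18]{FF}
L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem[Gro86]{Gross}
B.~H.~Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. 84 (1986), 321--326.

\bibitem[Kis10]{Kisin}
M.~Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. 23 (2010), 967--1012.

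\bibitem[KLSS21]{KLSS}
M.~Kisin, Y.~H.~J.~Lam, A.~N.~Shankar and P.~Srinivasan, \emph{Finiteness of reductions of Hecke orbits}, arXiv:2109.05147.

\bibitem[LO22]{LO}
Y.~H.~J.~Lam and A.~Oswal, \emph{Lifts of supersingular abelian varieties with small Mumford--Tate groups}, arXiv:2208.07809.

\bibitem[LO98]{LiOort}
K.-Z.~Li and F.~Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.

\bibitem[Mes72]{Messing}
W.~Messing, \emph{The crystals associated to Barsotti--Tate groups: with applications to abelian schemes}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem[NO80]{NO}
P.~Norman and F.~Oort, \emph{Moduli of abelian varieties}, Ann. of Math. 112 (1980), 413--439.

\bibitem[Oor92]{Oort}
F.~Oort, \emph{CM-liftings of abelian varieties}, J. Algebraic Geom. 1 (1992), 131--146.

\bibitem[RZ96]{RZ}
M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, Princeton University Press, 1996.

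\bibitem[Tat67]{Tate}
J.~Tate, \emph{$p$-divisible groups}, in: Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Vie26]{Viehmann}
E.~Viehmann, \emph{Oort's conjecture on automorphisms of generic supersingular abelian varieties}, arXiv:2603.06033.

\end{thebibliography}

\end{document}
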